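\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newcommand{\R}{\mathbb R}
\newcommand{\pa}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Asymptotic behaviors without finite energy]{Asymptotic behaviors and classification of solutions to critical $p$-Laplace equations with Hardy potential, without finite energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe, at the origin and at infinity, every positive solution of
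\[
-\Delta_pu-\frac{\mu}{|x|^p}u^{p-1}=u^{\frac{Np}{N-p}-1},
\]
where $1<p<N$ and $0\le\mu<((N-p)/p)^p$. No energy or growth condition is assumed. Either the solution has the rate of the finite energy solutions, or it is asymptotic to a unique Fowler solution with relative error $O(|x|^{\pm1})$. For $\mu>0$, all positive solutions in $\R^N\setminus\{0\}$ are radial. For sign-changing solutions and a bounded coefficient, we sharpen Xiang's estimates to asymptotic formulas, under an optimal smallness condition in place of finite energy.
\end{abstract}

\maketitle

\section{Introduction and main results}

Fix $1<p<N$ and $0\le\mu<\bar\mu=((N-p)/p)^p$, and write $p^*=Np/(N-p)$. We are concerned with the equation
\begin{equation}\label{eqQ}
-L_pu\equiv-\Delta_pu-\frac{\mu}{|x|^p}|u|^{p-2}u=Q(x)|u|^{p^*-2}u,
\end{equation}
where $Q$ is bounded, and with its model case
\begin{equation}\label{eq1}
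-L_pu=u^{p^*-1},\qquad u>0.
\end{equation}
A solution in an open set $\Omega\subset\R^N\setminus\{0\}$ is a function in $W^{1,p}_{\loc}(\Omega)$ which satisfies the equation in the sense of distributions. Nothing is required at the origin or at infinity. Put
\[
a=\frac{N-p}{p},\qquad b=\frac{N-p}{p-1},\qquad \Lambda(\beta)=(N-p)\beta^{p-1}-(p-1)\beta^p\quad(\beta\ge0).
\]
The function $\Lambda$ increases on $[0,a]$ and decreases afterwards, with $\Lambda(a)=\bar\mu$. Let $\gamma_1\in[0,a)$ and $\gamma_2\in(a,b]$ be the roots of $\Lambda(\gamma)=\mu$. Xiang \cite[Theorem 1.1]{X1} proved that solutions of \eqref{eqQ} in the energy space $\mathcal D^{1,p}(\R^N)$ satisfy
\begin{equation}\label{xiang}
|u(x)|\le C|x|^{-\gamma_1}\ \text{ near }0,\qquad |u(x)|\le C|x|^{-\gamma_2}\ \text{ near }\infty.
\end{equation}
Our aim is to find what replaces \eqref{xiang} when the energy is not assumed to be finite.

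Consider first $\mu=0$. For $p=2$ the answer for \eqref{eq1} is the theorem of Caffarelli, Gidas and Spruck \cite{CGS}, refined by Korevaar, Mazzeo, Pacard and Schoen \cite{KMPS}. For $p\neq2$, the classification of finite energy solutions was completed by V\'etois \cite{Ve} and Sciunzi \cite{Sc}. Zhang recently removed the energy condition. We shall use this result, which is at present a preprint.

\begin{thmA}[{\cite[Corollary 1.4]{Z}}]
Every positive weak solution $u\in W^{1,p}_{\loc}(\R^N)$ of $-\Delta_pu=u^{p^*-1}$ in $\R^N$ has the form $\lambda^aU(\lambda(x-x_0))$, where $\lambda>0$, $x_0\in\R^N$, $U(x)=(1+c_{N,p}|x|^{p/(p-1)})^{-a}$ and $c_{N,p}>0$.
\end{thmA}

Building on it, Yang \cite{Y} proved for $\mu=0$ that singular solutions in $\R^N\setminus\{0\}$ are radial. He also proved that a solution with a nonremovable singularity in a punctured ball equals $(1+o(1))$ times one of them. This is the earlier work closest to ours.

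Now let $\mu>0$. When $p=2$, Jin, Li and Xu \cite{JLX} obtained the radial symmetry of all solutions of \eqref{eq1} in $\R^N\setminus\{0\}$ by moving spheres. That method has no counterpart for $p\ne2$, and the results known to us then assume finite energy or radial symmetry. In the energy space, gradient estimates are in \cite{X2} and radial symmetry is due to Oliva, Sciunzi and Vaira \cite{OSV}. The radial solutions were classified in \cite{AFP} for finite energy and by Le \cite{Le} in general. Those defined in $\R^N\setminus\{0\}$ are of two kinds:
\begin{itemize}
\item the \emph{ground states} $\lambda^au_0(\lambda x)$, $\lambda>0$, which belong to $\mathcal D^{1,p}(\R^N)$;
\item the \emph{Fowler solutions} $F(x)=|x|^{-a}y(\log|x|)$, where $y>0$ is periodic or is the constant $y_*=(\bar\mu-\mu)^{1/(p^*-p)}$.
\end{itemize}

To treat the origin and infinity together, we call \emph{end} a domain of one of the following types, and attach to it a function $\rho$ and an exponent $\gamma$:
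\[
\Omega=B_R\setminus\{0\},\ \ \rho=|x|,\ \ \gamma=\gamma_1;\qquad\text{or}\qquad
\Omega=\R^N\setminus\overline{B_R},\ \ \rho=|x|^{-1},\ \ \gamma=\gamma_2.
\]
Asymptotic statements refer to $\rho\to0$, and ``near the end'' means for small $\rho$.

\begin{theorem}\label{T1}
Let $1<p<N$, $0\le\mu<\bar\mu$, and let $u$ be a solution of \eqref{eq1} in an end. Then exactly one of the following holds.
\begin{enumerate}
\item[(i)] There are $c,\delta>0$ such that $u(x)=|x|^{-\gamma}\big(c+O(\rho^\delta)\big)$.
\item[(ii)] There is a unique Fowler solution $F$ such that $u(x)=F(x)\big(1+O(\rho)\big)$.
\end{enumerate}
\end{theorem}

The error $O(\rho)$ cannot be improved in general, as the translates $F(x-x_0)$ show at infinity when $\mu=0$. The global counterpart of Theorem \ref{T1} is a complete classification.

\begin{theorem}\label{T2}
Let $1<p<N$, $0\le\mu<\bar\mu$, and let $u$ be a solution of \eqref{eq1} in $\R^N\setminus\{0\}$. Then $u$ is a ground state, a Fowler solution or, only when $\mu=0$, a translate of a ground state.
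\end{theorem}

Fowler solutions are not $p^*$-integrable near the origin. Hence the energy assumption in \cite{X1,OSV} is superfluous for \eqref{eq1}.

\begin{corollary}
Let $0<\mu<\bar\mu$. Every weak solution $u\in W^{1,p}_{\loc}(\R^N)$ of \eqref{eq1} is a ground state. In particular it has finite energy and satisfies \eqref{xiang}.
\end{corollary}

For $p\neq2$ and $\mu>0$ these results are, to our knowledge, new. For $\mu=0$, Theorem \ref{T2} is due to Zhang and Yang, and Theorem \ref{T1} adds to \cite{Y} the rate and the case of infinity. Some restriction on $\mu$ and $Q$ is needed even for $p=2$. Symmetry fails for sufficiently negative $\mu$ \cite{JLX}, and a bounded positive $Q$ allows arbitrarily large solutions \cite{TZ}. For a general $Q$ and solutions of any sign we have the following result, which does not depend on Theorem A.

\begin{theorem}\label{T3}
Let $\Omega$ be an end, $Q\in L^\infty(\Omega)$, and let $u$ be a solution of \eqref{eqQ} in $\Omega$. Assume that $K=\limsup_{\rho\to0}|x|^a|u(x)|$ is finite and that
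\begin{equation}\label{small}
\|Q\|_\infty K^{p^*-p}<\bar\mu-\mu .
\end{equation}
Then there are $c\in\R$ and $\delta>0$ such that
\[
u(x)=|x|^{-\gamma}\big(c+O(\rho^\delta)\big),\qquad
\nabla u(x)=|x|^{-\gamma-1}\Big(-\gamma c\frac{x}{|x|}+O(\rho^\delta)\Big).
\]
Moreover, $c\ne0$ if and only if $u$ has no zeros near the end.
\end{theorem}

The solutions considered in \cite{X1} have $K=0$ at both ends. So Theorem \ref{T3} has a weaker hypothesis and a stronger conclusion than \eqref{xiang}. The solution $y_*|x|^{-a}$ shows that equality cannot be allowed in \eqref{small}. We have not optimized $\delta$. For $p=2$ and finite energy, the H\"older continuity of $|x|^{\gamma_1}u$ is known; see \cite{FS}.

Let us indicate the main ideas and their origin. The bound $u\le C|x|^{-a}$ comes from a blow-up analysis in the manner of Schoen; see \cite{LZ}, and \cite{DH} for the selection of critical points. For $\mu=0$, its key step is the rigidity of a $p$-harmonic pole with nonnegative Pohozaev integral, as in \cite{Z,Y}, which rests on ideas of \cite{KV}. The Hardy potential survives in the blow-up limit. We show that it contributes to the Pohozaev identity with a strict sign, which excludes poles altogether.

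For symmetry we use Brock's continuous Steiner symmetrization \cite{Br}. Yang \cite{Y} applied it to the case $\mu=0$ with logarithmic cut-offs. We truncate by levels instead and obtain a scale invariant monotonicity formula, in which the Hardy term again has the good sign. The rate in Theorem \ref{T1}(ii) follows from barriers on half-spaces. The final determination of the phase is as in \cite{KMPS,Y}. The proof of Theorem \ref{T3} combines radial barriers like those of \cite{X1} with dilation arguments like those of \cite{FP}.

Section 2 contains the a priori estimates, Section 3 a comparison principle, and Section 4 the monotonicity formula. The theorems are proved in Section 5. We write $r=|x|$, $x=(x_1,x')$, $p'=p/(p-1)$ and $\omega=|\pa B_1|$. The mean of $u$ on $\pa B_r$ is $\bar u(r)$, and $f\asymp g$ means $C^{-1}g\le f\le Cg$.

\section{Preliminary estimates}

The goal of this section is the following alternative.

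\begin{proposition}\label{dich}
Let $u$ be a solution of \eqref{eq1} in an end. Then either $|x|^au\to0$, or $u\asymp|x|^{-a}$ near the end.
\end{proposition}

We use three standard facts.

(E1) Solutions are locally $C^{1,\alpha}$. If $-\Delta_pu=V|u|^{p-2}u$ in a ball of radius $2s$ and $s^p|V|\le C_0$, then the scaled $C^{1,\alpha}$ norm of $u$ in the concentric ball of radius $s$ is at most $C\sup|u|$. If also $u\ge0$, Harnack's inequality holds \cite{DB,Se1,To}. Thus positive solutions with locally uniformly bounded potentials on a connected open set, once normalized, subconverge in $C^1_{\loc}$ to a positive limit.

(E2) If $u,v\in C^1$ and $\nabla v\neq0$, then $\Delta_pu-\Delta_pv=\dv(A\nabla(u-v))$, where $A$ is symmetric with eigenvalues comparable to $(|\nabla u|+|\nabla v|)^{p-2}$. So the linear Harnack inequality and strong maximum principle apply to $u-v$.

(E3) A nonnegative $p$-superharmonic function extends across a closed countable set as a $p$-superharmonic function \cite[Theorem 7.35]{HKM}. Such a set may therefore be ignored when we compare from below. Its complement is connected.

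For a positive solution of $-\Delta_pu=Vu^{p-1}+\lambda u^{p^*-1}$, with $\lambda\ge0$ constant, set
\[
P(u;z,s)=\int_{\pa B_s(z)}\Big(|\nabla u|^{p-2}u_\nu(su_\nu+au)-\frac sp|\nabla u|^p+\frac spVu^p+\frac{\lambda s}{p^*}u^{p^*}\Big).
\]
The Pohozaev identity, valid for $C^1$ solutions \cite{DMS}, reads
\begin{equation}\label{poh}
\frac{d}{ds}P(u;z,s)=\int_{\pa B_s(z)}V_z\,u^p,\qquad V_z=V+\frac1p(x-z)\cdot\nabla V.
\end{equation}
If $V=\mu|x-o|^{-p}$, then
\begin{equation}\label{sign}
V_z(x)=\mu\,\frac{(x-o)\cdot(z-o)}{|x-o|^{p+2}} .
\end{equation}
For $z=o=0$ this vanishes. Then $P(u):=P(u;0,s)$ is independent of $s$, and it is invariant under $u\mapsto s^au(s\,\cdot)$.

Next let $\lambda\in\{0,1\}$, and let $u$ be a nonconstant positive radial solution of $-L_pu=\lambda u^{p^*-1}$ in $\R^N\setminus\{0\}$. By (E3) and the minimum principle, $u'\le0$. The flux $r^{N-1}|u'|^{p-1}$ is strictly increasing, or constant if $\mu=\lambda=0$. Hence $u'<0$. In the variables $t=\log r$, $y=r^au$ and $\beta=-ru'/u>0$, the equation becomes
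\begin{equation}\label{ode}
\dot y=(a-\beta)y,\qquad \frac{d}{dt}\beta^{p-1}=\mu-\Lambda(\beta)+\lambda y^{p^*-p},
\end{equation}
and $P(u)=\omega H$, where
\[
H(y,\beta)=\frac1py^p\big(\mu-\Lambda(\beta)\big)+\frac{\lambda}{p^*}y^{p^*}.
\]

For $\lambda=1$ this gives the list of radial solutions stated in Section 1. Indeed, the only critical point of $H$ in the open quadrant is a nondegenerate minimum at $(y_*,a)$, with value $h_*<0$. For $h_*<h<0$ the set $\{H=h\}$ is a closed orbit. Thus the levels $h_*\le h<0$ give the Fowler solutions. The set $\{H=0\}$ is a single orbit, on which $y\to0$ as $t\to\pm\infty$; it gives the ground states. If $H>0$, then $\frac d{dt}\beta^{p-1}=pHy^{-p}+\frac pNy^{p^*-p}$ is bounded below by a positive constant, which contradicts $\beta>0$ as $t\to-\infty$.

\begin{lemma}\label{hom}
Every positive solution $w$ of $L_pw=0$ in $\R^N\setminus\{0\}$ is radial and satisfies $\gamma_1\le-rw'/w\le\gamma_2$. Moreover $P(w)<0$, unless $w$ is a multiple of $r^{-\gamma_1}$ or of $r^{-\gamma_2}$.
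\end{lemma}

\begin{proof}
By Harnack's inequality, $k=\sup_{r}(\max_{\pa B_r}w/\min_{\pa B_r}w)$ is finite. Suppose that $k>1$. Replacing $w$ by a limit of normalized dilates, we may assume that the supremum is attained at $r=1$.

Let $x_0$ be any minimum point of $w$ on $\pa B_1$, and let $T$ be an orthogonal map which takes $x_0$ to a maximum point. Then $kw\ge w\circ T$, with equality at $x_0$. By (E3), $w\ge w(x_0)$ in $B_1$. Since $w$ is not constant there, Hopf's lemma \cite{Va} gives $\nabla w(x_0)\ne0$. By (E2), $kw=w\circ T$ near $x_0$. Hence all points of $\pa B_1$ near $x_0$ are minimum points too. The set of minimum points is open and closed in $\pa B_1$, a contradiction. So $w$ is radial.

If $w$ is constant, then $\mu=\gamma_1=0$ and there is nothing more to prove. Otherwise $\beta$ is positive, and it is bounded by (E1). By \eqref{ode} with $\lambda=0$, a value $\beta>\gamma_2$ would make $\beta$ unbounded in forward time. A value $\beta<\gamma_1$ would make it vanish in backward time. The last assertion follows from the formula for $H$.
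\end{proof}

\begin{lemma}\label{pole}
Let $Z\subset\R^N$ be closed and countable, and let $\xi$ be an isolated point of $Z$. Let $V=\mu_0|x|^{-p}$ with $\mu_0\ge0$, and assume that $0\in Z\setminus\{\xi\}$ if $\mu_0>0$. Let $w>0$ solve $-\Delta_pw=Vw^{p-1}$ in $\R^N\setminus Z$. Suppose that $w$ is unbounded near $\xi$ and that
\begin{equation}\label{polehyp}
P(w;\xi,s)\ge\int_{B_s(\xi)}V_\xi\,w^p\qquad\text{for all small }s .
\end{equation}
Then $\mu_0=0$, and $w$ is a multiple of $\Gamma=|x-\xi|^{-b}$.
\end{lemma}

\begin{proof}
By Serrin's theorem on isolated singularities \cite[Theorem 1]{Se2}, $w\asymp\Gamma$ near $\xi$. Let $\kappa=\liminf_{x\to\xi}w/\Gamma$ and $\psi=w-\kappa\Gamma$. Comparison with the $p$-harmonic functions $(\kappa-\ep)\Gamma-\ep$ gives $\psi\ge0$ in $\R^N\setminus Z$. By (E2), either $\psi\equiv0$, and the lemma follows, or $\psi>0$. Assume the latter and fix a small $s_0$. Comparison with $(\kappa-\ep)\Gamma+\psi_0$, where $\psi_0=\min_{\pa B_{s_0}(\xi)}\psi>0$, gives $\psi\ge\psi_0$ in $B_{s_0}(\xi)\setminus\{\xi\}$.

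We claim that $\psi$ is bounded near $\xi$. We have $0\le Vw^{p-1}\le C_1|x-\xi|^{p-N}$ there, with $C_1=0$ if $\mu_0=0$. If $\mu_0>0$, then $V_\xi(\xi)>0$ by \eqref{sign}, so \eqref{polehyp} forces $\Gamma^p$ to be integrable near $\xi$. This means $pb<N$, that is, $p>b$. In either case, (E2) on annuli gives
\[
\max_{\pa B_s(\xi)}\psi\le C\Big(\min_{\pa B_s(\xi)}\psi+s^{p-b}\Big).
\]
By the definition of $\kappa$, it follows that $\max_{\pa B_s(\xi)}\psi=o(s^{-b})$ along a sequence $s\to0$. The function
\[
\Gamma_\ep(x)=\int_{|x-\xi|}^{s_0}s^{-b-1}\Big[\big((\kappa+\ep)b\big)^{p-1}+\frac{C_1}{p}s^p\Big]^{\frac1{p-1}}ds
\]
satisfies $-\Delta_p\Gamma_\ep=C_1|x-\xi|^{p-N}$ and dominates $w$ on the small spheres of that sequence. Hence $w\le\Gamma_\ep+\max_{\pa B_{s_0}(\xi)}w$. Letting $\ep\to0$ we get
\[
\psi\le C+CC_1\int_{|x-\xi|}^{s_0}s^{p-b-1}ds\le C .
\]

Consequently $s^bw(\xi+s\,\cdot)\to\kappa|\cdot|^{-b}$ in $C^1$ on annuli, with bounded $C^{1,\alpha}$ norms. The rescaled matrices in (E2) are thus uniformly H\"older continuous, and Schauder estimates give $|x-\xi||\nabla\psi|\le C$. Now insert $w=\kappa\Gamma+\psi$ in the definition of $P$. The terms of order $s^{-b}$ cancel because $b=ap'$, and we find
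\[
P(w;\xi,s)=-\frac{\omega(\kappa b)^{p-1}}{p'}\big(s\bar\psi'(s)+b\bar\psi(s)\big)+O(s^b)+O(C_1s^{p-b}),
\]
where $\bar\psi(s)$ is the mean on $\pa B_s(\xi)$. Since $\bar\psi$ is bounded, $s\bar\psi'(s)\to0$ along some sequence $s\to0$. Along it $P(w;\xi,s)$ is eventually negative, because $\bar\psi\ge\psi_0$. This contradicts \eqref{polehyp}.
\end{proof}

\begin{lemma}\label{blow}
Let either $X=\R^N$ and $|o_k|\to\infty$, or $X=\R^N\setminus\{0\}$ and $o_k=0$. Let $u_k>0$ solve
\[
-\Delta_pu_k=\mu|x-o_k|^{-p}u_k^{p-1}+u_k^{p^*-1}
\]
in domains exhausting $X$. Suppose there are sets $\Sigma_k$ such that, on each compact subset of $X$ and for large $k$, the points of $\Sigma_k$ are uniformly separated and $u_k\le C\dist(\cdot,\Sigma_k\cup\{o_k\})^{-a}$. If $(u_k)$ is not locally bounded in $X$, then along a subsequence there are $\xi\in X$ and $\ep_k\to0$ with
\[
u_k/\ep_k\to|x-\xi|^{-b}\quad\text{in }C^1_{\loc}(X\setminus\{\xi\}).
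\]
In the case $o_k=0$ this can happen only if $\mu=0$.
\end{lemma}

\begin{proof}
We pass to subsequences freely. The sets $\Sigma_k$ converge locally to a discrete set $Z_0\subset X$, and $(u_k)$ is locally bounded in $X\setminus Z_0$. There are $\xi\in Z_0$, points $z_k\to\xi$ and a small $s_0$ such that
\[
u_k\le C|x-z_k|^{-a}\ \text{ in }B_{2s_0}(z_k),\qquad \ell_k^{-a}:=\max_{\overline{B_{s_0}(z_k)}}u_k\to\infty .
\]
The maximum is attained within distance $C\ell_k$ of $z_k$. By Theorem A, $\ell_k^au_k(z_k+\ell_k\cdot)$ converges in $C^1_{\loc}$ to a translate of $U$.

Let $\varphi_k(s)$ be $s^a$ times the mean of $u_k$ on $\pa B_s(z_k)$. Since $b>a$, the corresponding function for a translate of $U$ tends to $0$ at infinity and has negative derivative on some interval $[R_0,\infty)$. Let $s_k\le s_0$ be maximal such that $\varphi_k'<0$ on $[R_0\ell_k,s_k)$. Then $s_k/\ell_k\to\infty$, and $\varphi_k(s)\to0$ for $s=s_k$ and for each fixed $s<\liminf s_k$. By \eqref{poh} and \eqref{sign},
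\begin{equation}\label{pohk}
P(u_k;z_k,s)=\int_{B_s(z_k)}(V_k)_{z_k}u_k^p\ge0\qquad(s\le s_0),
\end{equation}
where $V_k=\mu|x-o_k|^{-p}$ and the integrand is nonnegative.

Suppose that $s_k\to0$, so that $\varphi_k'(s_k)=0$. By (E1), the functions $s_k^au_k(z_k+s_k\cdot)/\varphi_k(s_k)$ converge in $C^1_{\loc}(\R^N\setminus\{0\})$ to a positive $p$-harmonic function $w$. It satisfies $(r^a\bar w)'(1)=0$, and $P(w)\ge0$ by \eqref{pohk}. This contradicts Lemma \ref{hom} with $\mu=0$.

Hence $s_k>s_*$ for some $s_*>0$, and $\ep_k:=\varphi_k(s_*)\to0$. By (E1), $u_k/\ep_k$ converges in $C^1_{\loc}(X\setminus Z_0)$ to a positive solution $w$ of $-\Delta_pw=Vw^{p-1}$, where $V=\lim V_k$. The monotonicity of $\varphi_k$ shows that $w$ is unbounded near $\xi$. Fatou's lemma and \eqref{pohk} give \eqref{polehyp}. By Lemma \ref{pole}, $V=0$ and $w$ is a multiple of $|x-\xi|^{-b}$. We absorb the factor in $\ep_k$.

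If $(u_k)$ were unbounded near another point $\xi'\in Z_0$, the same argument would make $w$ a multiple of $|x-\xi'|^{-b}$. So it is bounded near each such point, and by (E1) the convergence extends across it.
\end{proof}

\begin{proof}[Proof of Proposition \ref{dich}]
Shrinking the end, we may assume that $u$ is positive and $C^1$ up to the boundary sphere. Put $\ell=u^{-1/a}$. Let $\Sigma$ be a maximal set of critical points of $u$ such that $|z-z'|\ge\min\{\ell(z),\ell(z')\}$ for distinct $z,z'\in\Sigma$. Then $\Sigma$ is finite in compact annuli, and $\dist(z,\Sigma)\le\ell(z)$ for every critical point $z$.

\emph{Step 1: $u\le C\dist(\cdot,\Sigma\cup\{0\})^{-a}$ near the end.}
Otherwise there are $x_k$ tending to the end such that $d_k^au(x_k)\to\infty$, where $2d_k=\dist(x_k,\Sigma\cup\{0\})$. Let $\xi_k$ maximize $(d_k-|x-x_k|)^au(x)$ in $B_{d_k}(x_k)$. Then $\ell(\xi_k)=o(d_k-|\xi_k-x_k|)$. The functions $u(\xi_k+\ell(\xi_k)\,\cdot)/u(\xi_k)$ are at most $1+o(1)$ on compact sets, so they subconverge to $U$ by Theorem A. As $U$ has a strict maximum at $0$, the function $u$ has a critical point $z_k\in B_{d_k}(x_k)$ with $\ell(z_k)=o(d_k)$. But $\dist(z_k,\Sigma)\ge d_k$, a contradiction.

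\emph{Step 2: $d(z):=\dist(z,\Sigma\setminus\{z\})\ge c|z|$ for $z\in\Sigma$ near the end.}
Suppose that $x_k\in\Sigma$ tend to the end and $d(x_k)=o(|x_k|)$. Let $z_k$ maximize $(|x_k|/2-|z-x_k|)/d(z)$ over $z\in\Sigma\cap B_{|x_k|/2}(x_k)$. Call the maximum $2R_k$ and put $d_k=d(z_k)$. Then $R_k\to\infty$, and $d\ge d_k/2$ on $\Sigma\cap B_{R_kd_k}(z_k)$. So Lemma \ref{blow} applies with $X=\R^N$ to $u_k=d_k^au(z_k+d_k\cdot)$.

By construction $u_k$ has critical points at $0$ and at a unit vector, and $u_k\ge1$ at one of them. If $(u_k)$ is locally bounded, we obtain a positive entire solution with two critical points, contrary to Theorem A. Otherwise $|x-\xi|^{-b}$ has a critical point, which is also false.

\emph{Step 3.}
Let $r_k$ be radii tending to the end and $u_k=r_k^au(r_k\cdot)$. By Steps 1 and 2, Lemma \ref{blow} applies with $X=\R^N\setminus\{0\}$. Along a subsequence, either
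\begin{enumerate}
\item[(a)] $(u_k)$ is locally bounded in $X$, or
\item[(b)] $\mu=0$ and $u_k/\ep_k\to|x-\xi|^{-b}$, with $\xi\neq0$ and $\ep_k\to0$.
\end{enumerate}
Put $g(r)=r^a\min_{\pa B_r}u$. In case (b), the minimum principle in small balls around $\xi$ shows that, locally uniformly in $r>0$,
\[
g(r_kr)/\ep_k\to g_\xi(r):=r^a(r+|\xi|)^{-b}.
\]

Assume that both alternatives of the proposition fail. We claim that there are radii $s_k$ tending to the end such that
\begin{equation}\label{neck}
g(s_k)\to0,\qquad g(s_k)=\min_{[s_k/2,\,2s_k]}g .
\end{equation}
If $|x|^au$ is bounded near the end, then $\liminf g=0<\limsup g$ by Harnack's inequality. We get \eqref{neck} by minimizing $g$ between radii at which it is bounded away from zero, and using Harnack's inequality again. If $|x|^au$ is unbounded, choose $r_k$ for which (b) holds. Since $g_\xi$ tends to zero at $0$ and at $\infty$, we get \eqref{neck} by minimizing $g$ between consecutive terms of a sparse subsequence of $(r_k)$.

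Now take $r_k=s_k$. In both cases (a) and (b), $u_k\to0$ in $C^1$ near some sphere centered at the origin. Hence $P(u)=P(u_k)=0$. In case (a), $u_k/g(s_k)$ converges to a positive solution of $L_pw=0$ with $P(w)=0$. By Lemma \ref{hom}, $g(s_kr)/g(s_k)$ then tends to $r^{a-\gamma_1}$ or $r^{a-\gamma_2}$. In case (b) it tends to a multiple of $g_\xi$. None of these functions attains its minimum over $[1/2,2]$ at $r=1$. This contradicts \eqref{neck}.
\end{proof}

\section{Comparison principle}

For a smooth positive function $\beta(t)$, put
\[
W_\beta(x)=\exp\Big(-\int^{\log|x|}\beta\,dt\Big),\qquad \cR[\beta]=\frac d{dt}\beta^{p-1}+\Lambda(\beta).
\]
Then $\nabla W_\beta\ne0$ and $-\Delta_pW_\beta=\cR[\beta]\,|x|^{-p}W_\beta^{p-1}$.

\begin{lemma}\label{comp}
Let $u$ solve $-\Delta_pu=q(x)|x|^{-p}|u|^{p-2}u$ in an end containing $\{\rho\le s\}$, with $q$ locally bounded.
\begin{enumerate}
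\item[(1)] If $\cR[\beta]>q$ a.e.\ in $\{\rho<s\}$ and $u^+=o(W_\beta)$, then $u/W_\beta\le\max_{\rho=s}u^+/W_\beta$ in $\{\rho\le s\}$.
\item[(2)] If $\cR[\beta]<q$ a.e.\ in $\{\rho<s\}$, $u>0$ and $W_\beta=o(u)$, then $u/W_\beta\ge\min_{\rho=s}u/W_\beta$ in $\{\rho\le s\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
If (1) fails, $u/W_\beta$ has an interior maximum $k>0$. Near the maximum point, $kW_\beta-u\ge0$ is a supersolution of a uniformly elliptic linear equation with bounded coefficients, by (E2). It vanishes at that point, hence in a neighborhood. This gives $q=\cR[\beta]$ there, a contradiction. The proof of (2) is the same.
\end{proof}

\begin{proposition}\label{almost}
Let $u$ be as in Theorem \ref{T3} and $\phi=|x|^\gamma u$. Then $|\phi|\le C_\ep\rho^{-\ep}$ near the end for every $\ep>0$. If $\gamma>0$, then $\phi$ is bounded near the end, and there is $\sigma>0$ such that for small $s$
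\begin{equation}\label{amp}
\min_{\rho=s}\phi-Cs^\sigma\le\phi\le\max_{\rho=s}\phi+Cs^\sigma\qquad\text{in }\{\rho\le s\}.
\end{equation}
If $\gamma>0$ and $u>0$ near the end, then $\liminf_{\rho\to0}\phi>0$.
\end{proposition}

\begin{proof}
Both $u$ and $-u$ satisfy the equation of Lemma \ref{comp} with $q=\mu+|x|^pQ|u|^{p^*-p}$.

Suppose that $\limsup q<\Lambda(\beta_0)$ for some $\beta_0$ strictly between $\gamma$ and $a$. We claim that $|u|\le C|x|^{-\beta_0}$ near the end. Choose $\beta_1$ on the other side of $a$ with $\Lambda(\beta_1)\ge\Lambda(\beta_0)$. Let $\beta_T$ take values between $\beta_0$ and $\beta_1$, equal $\beta_0$ for $|t|\le T$ and $\beta_1$ for $|t|\ge2T$, and satisfy $|\dot\beta_T|\le C/T$. For a fixed small $s$ and all large $T$, we have $\cR[\beta_T]>q$ in $\{\rho<s\}$ and $|x|^{-a}=o(W_{\beta_T})$. The claim follows from Lemma \ref{comp}(1), applied to $\pm u$, as $T\to\infty$.

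By \eqref{small} the claim applies with $\beta_0$ close to $a$. Therefore
\begin{equation}\label{qmu}
|q-\mu|\le C\rho^{2\sigma}
\end{equation}
for all small $\sigma>0$. The claim now applies with $\beta_0$ arbitrarily close to $\gamma$, which gives $|\phi|\le C_\ep\rho^{-\ep}$.

Let $\gamma>0$, and let $\iota=1$ at the origin and $\iota=-1$ at infinity. Then $\rho=e^{\iota t}$ and $\iota\Lambda'(\gamma)>0$. For $\beta^\pm=\gamma\pm\iota(\rho^\sigma+\ep)$ we have
\[
W_{\beta^\pm}=|x|^{-\gamma}\rho^{\mp\ep}e^{\mp\rho^\sigma/\sigma},\qquad
\pm\big(\cR[\beta^\pm]-\mu\big)\ge c_0(\rho^\sigma+\ep)-C_0\sigma\rho^\sigma
\]
when $\rho^\sigma+\ep$ is small, with $c_0,C_0$ independent of $\sigma$. Fix $\sigma<c_0/(2C_0)$. By \eqref{qmu}, $\pm(\cR[\beta^\pm]-q)>0$ near the end, for all small $\ep$ simultaneously. Apply Lemma \ref{comp}(1) with $\beta^+$ and let $\ep\to0$. For small $s$ we obtain
\begin{equation}\label{up}
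\sup_{\rho\le s}\phi^+\le e^{s^\sigma/\sigma}\max_{\rho=s}\phi^+,
\end{equation}
and likewise for $-\phi$. In particular $\phi$ is bounded.

Suppose now that $\min_{\rho=s}\phi>0$. By \eqref{up} for $-\phi$ and Harnack's inequality, $u>0$ in $\{\rho\le s\}$. By (E1) and \eqref{qmu}, normalized dilates of $u$ subconverge to positive solutions of $L_pw=0$. Lemma \ref{hom} then shows that all limit points of $-r\bar u'/\bar u$ lie in $[\gamma_1,\gamma_2]$. Since $u\asymp\bar u$, we get $\phi\ge c_\ep\rho^\ep$ for every $\ep>0$. So Lemma \ref{comp}(2) applies with $\beta^-$, and as $\ep\to0$ it gives
\begin{equation}\label{low}
\inf_{\rho\le s}\phi\ge e^{-s^\sigma/\sigma}\min_{\rho=s}\phi .
\end{equation}
The remaining assertions follow from \eqref{up} and \eqref{low} for $\pm\phi$.
\end{proof}

\section{Monotonicity formula}

We recall Brock's continuous Steiner symmetrization in the direction $e_1$ \cite{Br}. On subsets of $\R$ it is a flow $E\mapsto E^\tau$, $\tau\ge0$, which preserves measure and inclusion. An interval keeps its length, and its midpoint $m$ moves to $e^{-\tau}m$. Finitely many intervals with disjoint closures move independently until two of them meet. For $0\le w\in C^1_c(B_R)$, the function $w^\tau$ is obtained by applying this flow to the sets $\{w(\cdot,x')>s\}$. We need two results of \cite{Br}.

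(B1) \cite[Sections 2--4]{Br} The function $w^\tau$ is Lipschitz and vanishes outside $B_R$. Moreover $|w^\tau-w|\le C\tau$ and $\int|\nabla w^\tau|^p\le\int|\nabla w|^p$.

(B2) \cite[Theorems 6.1 and 6.2]{Br} Suppose that $\int(|\nabla w|^p-|\nabla w^\tau|^p)=o(\tau)$ as $\tau\to0$, for every direction. Then $\{0<w<\max w\}\cap\{\nabla w\ne0\}$ is a disjoint union of open annuli $\{r_1<|x-z|<r_2\}$, $r_1\ge0$. On each of them $w$ is a strictly decreasing function of $|x-z|$, and $w\ge w|_{\pa B_{r_1}(z)}$ in $B_{r_1}(z)$.

If $\pa_1w(x)\ne0$, then $x_1$ is an endpoint of exactly one component of $\{w(\cdot,x')>w(x)\}$. Let $m_w(x)$ be the midpoint of that component. Put $m_w(x)=0$ if $\pa_1w(x)=0$.

\begin{lemma}\label{var}
If $0\le w\in C_c^1(B_R)$, then $(w^\tau-w)/\tau\to m_w\,\pa_1w$ boundedly and almost everywhere as $\tau\to0$.
\end{lemma}

\begin{proof}
Subintervals of $(-R,R)$ move by at most $R\tau$. Since the flow preserves inclusion, $w^\tau(x)$ lies between the minimum and the maximum of $w(\cdot,x')$ on $[x_1-R\tau,x_1+R\tau]$. This settles the points where $\pa_1w=0$.

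By Sard's theorem on each line, at almost every other point $s_0=w(x)$ is a regular value of $w(\cdot,x')$. For $s$ near $s_0$, the set $\{w(\cdot,x')>s\}$ then consists of finitely many separated intervals whose endpoints are $C^1$ in $s$. Let $Y(s)$ be the endpoint with $Y(s_0)=x_1$, and $m(s)$ the midpoint of its interval. For small $\tau$, the value $s=w^\tau(x)$ solves $Y(s)-(1-e^{-\tau})m(s)=x_1$. As $Y'(s_0)=1/\pa_1w(x)$, the lemma follows.
\end{proof}

Let $u$ solve \eqref{eq1} in $\R^N\setminus\{0\}$ or in an end. Assume that $u\to\infty$ at the origin and $u\to0$ at infinity, whichever are relevant. In the case of an end, shrink it so that $u$ is continuous and positive up to the boundary sphere. Extend $u$ by $+\infty$ to the origin or to the removed ball, and by $0$ to the exterior of a punctured ball. Let $J$ be $(0,\infty)$, $(\max_{\pa B_R}u,\infty)$ or $(0,\min_{\pa B_R}u)$, for the punctured space, a punctured ball or an exterior domain respectively. For $s\in J$, the set $\{u>s\}$ is a bounded open neighborhood of the origin, and $m_u$ is defined as above on $\{u\in J\}$.

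Fix a smooth function $\theta$ which is $0$ on $(-\infty,1]$, is $1$ on $[2,\infty)$, and increases strictly in between. We choose it so that $\theta^{1/p'}$ and $(1-\theta)^{1/p'}$ are $C^1$. For $[s,2s]\subset J$ define
\[
\cM_u(s)=\frac1{p's}\int\theta'(u/s)\,|\nabla u|^p\,m_u\,\pa_1u\,dx .
\]
There is such a function for each direction. It is scale invariant: if $v=\lambda^au(\lambda\,\cdot)$, then $\cM_v(s)=\cM_u(\lambda^{-a}s)$.

\begin{proposition}\label{mono}
We have $\cM_u(s_1)\ge\cM_u(s_2)$ whenever $s_2\ge2s_1$. If $u$ is a solution in $\R^N\setminus\{0\}$ and $\cM_u$ is constant for every direction, then $u$ is radial about the origin.
\end{proposition}

\begin{proof}
Put $f(x,s)=\mu|x|^{-p}s^{p-1}+s^{p^*-1}$ and
\[
\eta(s)=\theta(s/s_1)-\theta(s/s_2),\qquad w=\int_0^u\eta(s)^{1/p}ds.
\]
Then $w\in C_c^1(\R^N)$, and $w$ is constant near the origin. In the whole of $\R^N$,
\[
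-\Delta_pw=h:=\eta^{1/p'}(u)f(x,u)-(\eta^{1/p'})'(u)|\nabla u|^p ,
\]
and $h$ is continuous with compact support. Also $m_w=m_u$ wherever $\pa_1w\ne0$, and
\[
h\,\pa_1w=\Big(\eta(u)f(x,u)-\frac1{p'}\eta'(u)|\nabla u|^p\Big)\pa_1u .
\]
By convexity and Lemma \ref{var},
\begin{equation}\label{key}
\frac1p\int\big(|\nabla w^\tau|^p-|\nabla w|^p\big)\ge\int h\,(w^\tau-w)=\tau\big(D-\cM_u(s_1)+\cM_u(s_2)\big)+o(\tau),
\end{equation}
where $D=\int\eta(u)f(x,u)\,m_u\,\pa_1u\,dx$.

For almost every $(x',s)$, the set $\{u(\cdot,x')>s\}$ is a finite union of intervals $(l_j,r_j)$, with $\pa_1u>0$ at $l_j$ and $\pa_1u<0$ at $r_j$. The area formula on each line gives
\[
D=\mu\iint\eta(s)s^{p-1}\sum_j\frac{l_j+r_j}2\Big(|(l_j,x')|^{-p}-|(r_j,x')|^{-p}\Big)\,ds\,dx' .
\]
Since $r_j^2-l_j^2$ has the sign of $l_j+r_j$, each term is nonnegative, and it is positive unless $l_j=-r_j$. So $D\ge0$. The left side of \eqref{key} is nonpositive by (B1). Hence $\cM_u(s_1)-\cM_u(s_2)\ge D\ge0$.

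Assume now that $\cM_u$ is constant for every direction. If $\mu>0$, then $D=0$ for all $s_1,s_2$ shows that almost every set $\{u(\cdot,x')>s\}$ is an interval centered at $0$. So $u$ is even in $x_1$. This holds for every direction, and $u$ is radial.

If $\mu=0$, then \eqref{key} and (B1) show that (B2) applies to $w$. Here $\{0<w<\max w\}=\{s_1<u<2s_2\}$. The critical set of $u$ has no interior, because $-\Delta_pu>0$. Hence the component $O$ of $\{u>s_1\}$ containing the origin contains one of the annuli, say $A=\{r_1<|x-z|<r_2\}$.

In $A$ the flux $|x-z|^{N-1}|\nabla u|^{p-1}$ increases with $|x-z|$, so $\nabla u\ne0$ on the outer sphere. If $u>s_1$ on that sphere, its points would lie in other open annuli, and these would meet $A$. So $u=s_1$ there, and $O=B_{r_2}(z)$. The same applies to any annulus in $O$, so $A$ is the only one. The open set $B_{r_1}(z)\cap\{u<2s_2\}$ therefore consists of critical points, and it is empty. Thus $0\in B_{r_1}(z)\subset\{u\ge2s_2\}$. As $s_1\to0$ and $s_2\to\infty$, the ball $B_{r_1}(z)$ shrinks to the origin and $O$ exhausts $\R^N$. Hence $u$ is radial about the origin.
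\end{proof}

\begin{proposition}\label{tangent}
Let $u$ solve \eqref{eq1} in an end. Suppose that $u\asymp|x|^{-\beta}$ near the end, where $\beta=a$ or $\beta=\gamma>0$. Then $\cM_u(s)\to0$ as $s\to\infty$ in the case of the origin, and as $s\to0$ in the case of infinity. If $\beta=a$ and the radii $r_k$ tend to the end, then $r_k^au(r_k\cdot)$ subconverges in $C^1_{\loc}(\R^N\setminus\{0\})$ to a Fowler solution.
\end{proposition}

\begin{proof}
Put $R_s=s^{-1/\beta}$. On $\{s<u<2s\}$ we have $|x|\asymp R_s$ and $|m_u|\le CR_s$, and $|\nabla u|\le Cs/R_s$ by (E1). Hence $|\cM_u(s)|\le CR_s^{p(a-\beta)}$. This tends to $0$ when $\beta=\gamma$.

If $\beta=a$, then $\cM_u$ is bounded near the end, so it has a finite limit $\cM_*$ by Proposition \ref{mono}. By (E1), $u_k=r_k^au(r_k\cdot)$ subconverges to a solution $v\asymp|x|^{-a}$ in $\R^N\setminus\{0\}$. For almost every $x$ with $\pa_1v(x)\ne0$, the number $v(x)$ is a regular value of $v(\cdot,x')$, and then $m_{u_k}(x)\to m_v(x)$. By dominated convergence,
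\[
\cM_v(s)=\lim_k\cM_{u_k}(s)=\lim_k\cM_u(r_k^{-a}s)=\cM_*\qquad\text{for all }s>0 .
\]
The direction was arbitrary, so $v$ is radial by Proposition \ref{mono}. As $v\asymp|x|^{-a}$, it is a Fowler solution. It is radially decreasing, so $m_v=0$ and $\cM_*=0$.
\end{proof}

\section{Proofs of main results}

We begin with Theorem \ref{T3}, since the other two theorems use it.

\begin{proof}[Proof of Theorem \ref{T3}]
If $\gamma=0$, then $\mu=0$ and the end is the origin. Proposition \ref{almost} and (E1) give $|u|+|x||\nabla u|\le C_\ep|x|^{-\ep}$. So $u$ is a $W^{1,p}$ solution across the origin, and it is $C^{1,\alpha}$ there. The theorem follows with $c=u(0)$ and $\delta=1$, the last assertion being a consequence of Harnack's inequality.

Let $\gamma>0$ and $\phi=|x|^\gamma u$. For small $s$, let $\phi^*$ and $\phi_*$ be the supremum and infimum of $\phi$ in $\{\rho\le s\}$, and put $O(s)=\phi^*-\phi_*$. Changing the sign of $u$, we may assume that $\phi^*\ge|\phi_*|$. We may also assume $\phi^*>0$, since otherwise $u$ vanishes near the end.

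Rescale the annulus $\{s/4<\rho<s\}$ to unit size and divide by $\phi^*$. Then $u$ becomes a function $v$ with $|v|\le|x|^{-\gamma}$, whose gradient is bounded in the interior by (E1). By (E2) and \eqref{qmu}, the nonnegative function $|x|^{-\gamma}-v$ solves a linear equation with right-hand side $O(s^\sigma)$. The ellipticity and the coefficient bounds of this equation do not depend on $s$. Harnack's inequality gives
\[
\max_{\rho=s/2}(\phi^*-\phi)\le C_0\min_{\rho=s/2}(\phi^*-\phi)+Cs^\sigma .
\]
So the oscillation of $\phi$ on $\{\rho=s/2\}$ is at most $(1-1/C_0)O(s)+Cs^\sigma$. By \eqref{amp},
\[
O(s/2)\le(1-1/C_0)\,O(s)+Cs^\sigma .
\]
Iterating, we find $c\in\R$ and $\delta>0$ with $|\phi-c|\le C\rho^\delta$. Interpolation with the $C^{1,\alpha}$ bounds of (E1) gives $|x||\nabla\phi|\le C\rho^\delta$, with a smaller $\delta$. If $u$ has no zeros near the end, then $c\ne0$ by Proposition \ref{almost}. The converse is clear.
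\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
By Proposition \ref{dich} and Theorem \ref{T3}, at each end $u\asymp|x|^{-a}$ or $u\asymp|x|^{-\gamma}$. If $\mu=0$ and the second case occurs at the origin, the singularity is removable and Theorem A applies.

Otherwise $u\to\infty$ at the origin and $u\to0$ at infinity. By Proposition \ref{tangent}, $\cM_u(s)\to0$ both as $s\to0$ and as $s\to\infty$. By Proposition \ref{mono}, $\cM_u\equiv0$ for every direction, and $u$ is radial. The list of radial solutions finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
The two cases exclude each other. If $|x|^au\to0$, Theorem \ref{T3} gives (i). By Proposition \ref{dich}, it remains to prove (ii) when $u\asymp|x|^{-a}$. Uniqueness is clear, since two periodic functions whose ratio tends to $1$ coincide.

By Proposition \ref{tangent}, all limits of dilates of $u$ are Fowler solutions, and they lie on the level $H=h:=P(u)/\omega$. Hence $G:=-\bar u'\asymp r^{-a-1}$ and $|\nabla u-\nabla\bar u|=o(r^{-a-1})$. The equation is therefore uniformly elliptic at each scale near the end. So $u$ is smooth there, $|\nabla^ju|\le C_jr^{-a-j}$ for all $j$, and
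\[
\ep(r):=\sum_{j=0}^3r^{a+j}\max_{\pa B_r}|\nabla^j(u-\bar u)|\to0 .
\]

\emph{Step 1: barriers on half-spaces.}
With $f$ as in Section 4, let $\cL_v$ be the linearization of $-\Delta_p-f(x,\cdot)$ at $v$. Put $u^*(x)=u(-x_1,x')$. The function $\psi=u-u^*$ is odd in $x_1$ and solves $\cL\psi=0$, where
\[
\cL=\int_0^1\cL_{su+(1-s)u^*}\,ds
\]
commutes with the reflection in $\{x_1=0\}$.

The radial function $E=-\Delta_p\bar u-f(x,\bar u)$ satisfies $|E|+r|E'|\le C\ep(r)r^{a-N}$. Differentiating it in $x_1$ and using $-\pa_1\bar u=Gx_1/r$, we get
\begin{equation}\label{jac}
\cL_{\bar u}\Big(G\frac{x_1}r\Big)=\big(p\mu r^{-p-1}\bar u^{p-1}-E'\big)\frac{x_1}{r}.
\end{equation}
Let $k(r)=(p-1)r^{N-1}G^p\asymp r^{-1}$. Choose a primitive $\zeta(r)$ of $1/k$ with $\zeta\asymp r^2$ near the end. Let $\chi(\zeta)$ be positive and concave, with $|\zeta^j\chi^{(j)}|\le C\chi$ for $j\le3$, and put $B_\chi=\chi(\zeta(r))\,G(r)\,x_1/r$. Then
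\[
\cL_{\bar u}B_\chi=\chi\,\cL_{\bar u}\Big(G\frac{x_1}r\Big)-\frac{\chi''(\zeta)}{r^{N-1}Gk}\,\frac{x_1}r .
\]
The function $(\cL-\cL_{\bar u})B_\chi$ is odd in $x_1$, and its gradient is $O(\ep(r)\chi\,r^{a-N-2})$. So it is $O(\ep(r)\chi\,r^{a-N-2}|x_1|)$. Together with \eqref{jac} and $\mu\ge0$, this gives
\begin{equation}\label{bar}
\cL B_\chi\ge x_1\,r^{a-N-2}\big(-c\,\zeta^2\chi''-C\ep(r)\chi\big)\qquad\text{in }\{x_1>0\}.
\end{equation}

In particular, $\chi=\zeta^{1/4}$ and $\chi=\zeta^{3/4}$ give positive strict supersolutions in $\{x_1>0\}$ near the end. So $\cL$ satisfies the maximum principle in the half-annuli there \cite{BNV}. Let $\chi_1=\zeta^{1/4}$ at the origin and $\chi_1=\zeta^{3/4}$ at infinity. Since $|\psi|\le Cr^{-a-1}|x_1|$, we have $\psi=o(B_{\chi_1})$ in $\{x_1>0\}$. If $B_\chi$ is any supersolution of the above form near the end, compare $\pm\psi$ with $CB_\chi+\ep'B_{\chi_1}$ and let $\ep'\to0$. We obtain, near the end,
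\begin{equation}\label{psi}
|\psi|\le C\chi(\zeta)\,r^{-a-1}.
\end{equation}
The constant does not depend on the direction of the reflection.

\emph{Step 2: $\ep(r)\le C\rho$.}
Use \eqref{psi} with $\chi=\zeta^{3/4}$ at the origin and $\chi=\zeta^{1/4}$ at infinity. This gives $|\psi|\le Cr^{-a}\rho^{1/2}$. By Schauder estimates, the scaled derivatives of $\psi$ obey the same bound. Every $T\in O(N)$ is a product of at most $N$ reflections, so the bound also holds for $u-u\circ T$. Averaging over $T$, we get $\ep(r)\le C\rho^{1/2}$.

Now take $\chi=\zeta-\zeta^{9/8}$ at the origin and $\chi=1-\zeta^{-1/8}$ at infinity. In both cases $-\zeta^2\chi''\asymp\rho^{1/4}\chi$. By \eqref{bar}, $B_\chi$ is a supersolution near the end. Then \eqref{psi} gives $|\psi|\le Cr^{-a}\rho$, and $\ep(r)\le C\rho$ follows as before.

\emph{Step 3: the radial part.}
Expand the equation of $u$ around $\bar u$ and average over spheres. The linear term $\cL_{\bar u}(u-\bar u)$ has zero mean, so $|E|\le C\rho^2r^{a-N}$. Thus $y=r^a\bar u$ and $\beta=-r\bar u'/\bar u$ solve \eqref{ode}, with $\lambda=1$, up to an error $O(\rho^2)$. They stay in a compact subset of the open quadrant. Hence $\frac d{dt}H=O(\rho^2)$. As $H\to h$, we conclude that $H=h+O(\rho^2)$.

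If $h=h_*$, the nondegeneracy of the minimum gives $y=y_*+O(\rho)$. If $h>h_*$, take smooth coordinates $(H,\vartheta)$, $\vartheta\in\R/\mathbb Z$, near the closed orbit $\{H=h\}$, in which \eqref{ode} reads $\dot H=0$, $\dot\vartheta=1/T(H)$. Here the period $T(H)$ is smooth. Along our curve $\dot\vartheta=1/T(h)+O(\rho^2)$, and $\rho=e^{-|t|}$. So $\vartheta=\vartheta_0+t/T(h)+O(\rho^2)$ for some $\vartheta_0$.

In both cases $\bar u=F(1+O(\rho))$ for a Fowler solution $F$. By Step 2, $u=\bar u\,(1+O(\rho))$, and (ii) follows.
\end{proof}

\end{document}
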